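\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Dist}{\mathit{Dist}}
\newcommand{\ld}{\operatorname{load}}
\newcommand{\hopset}{\textsc{Generalized $\beta$-Hopset}}

\title{Better Approximations for Optimal Hopsets and Shortcut Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hopset is a set of edges whose addition to a graph gives prescribed pairs of vertices short paths of at most $\beta$ hops. Dinitz, Koranteng and Nazari asked how well the smallest hopset of a given $n$-vertex digraph can be approximated. They obtained the ratio $\tO(n^{4/5+\epsilon})$ in general, and $\tO(n^{2/3+\epsilon})$ for polylogarithmic $\beta$.

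We improve these ratios to $\tO(n^{2/3})$ and $\tO(n^{3/5})$, respectively. For exact hopsets and for shortcut sets we obtain $\tO(n^{3/5})$ for every $\beta$. Neither the hopbound nor the distance bounds are relaxed. The main new step computes a polynomial-size list of vertex sets, one of which is rich in the points where optimal paths leave the hopset for the last time.
\end{abstract}

\section{Introduction}

Many parallel, distributed and dynamic algorithms are fast only when the paths they explore have few edges. Hopsets~\cite{Coh00} create such paths by adding edges that do not change distances, and shortcut sets do the same for reachability. Most work on these objects bounds the number of edges needed in the worst graph. A particular graph may need far fewer.

Dinitz, Koranteng and Nazari~\cite{DKN25} introduced the corresponding optimization problem, \hopset{} (Definition~\ref{def:problem}). The input is a graph, a hopbound $\beta$, and demand pairs with individual distance bounds. The goal is to satisfy all demands with the fewest new edges. For any constant $\epsilon>0$ they achieve the ratio
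\begin{equation}\label{eq:old}
\tO\Big(n^{\epsilon}\cdot\min\big\{\beta^{1/3}n^{2/3},\ n/\sqrt{\beta}\big\}\Big),
\end{equation}
whose maximum over $\beta$ gives their main result, an $\tO(n^{4/5+\epsilon})$-approximation. To our knowledge, \eqref{eq:old} is still the best bound for the general problem when $\beta\ge3$. We improve it by a polynomial factor for every such $\beta$.

\subsection{Our Results and Techniques}

Our randomized algorithms run in expected polynomial time, and always return a feasible solution within the stated ratio. An instance is \emph{exact} if every distance bound equals the true distance.

\begin{theorem}\label{thm:main}
Directed \hopset{} has a randomized approximation algorithm with ratio
\[
\tO\Big(\min\big\{\beta^{2/5}n^{3/5},\ n^{2/3},\ n/\beta\big\}\Big).
\]
For exact instances, and for minimum shortcut sets, the ratio $\tO(n^{3/5})$ is achievable for every $\beta$.
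\end{theorem}

The theorem also holds for undirected graphs, and edge lengths need not be polynomially bounded. Table~\ref{tab:results} lists further consequences. With arbitrary distance bounds and $\beta=n^b$, we get an exponent strictly below $2/3$ for every constant $b\neq1/3$ (Corollary~\ref{cor:below}). We do not beat $2/3$ at $b=1/3$, and we do not claim that any of these exponents is optimal.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Setting}&\textbf{Hopbound}&\textbf{From \cite{DKN25}}&\textbf{This paper}&\textbf{Result}\\\hline
Directed, arbitrary bounds&any&$n^{4/5+\epsilon}$&$n^{2/3}$&\ref{thm:main}\\\hline
Directed, arbitrary bounds&$\tO(1)$&$n^{2/3+\epsilon}$&$n^{3/5}$&\ref{thm:main}\\\hline
Directed, arbitrary bounds&$\ge n^{2/5}$&$n^{1+\epsilon}/\sqrt\beta$&$n/\beta$&\ref{thm:main}\\\hline
Directed, exact&any&$n^{4/5+\epsilon}$&$n^{3/5}$&\ref{thm:main}\\\hline
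Shortcut sets&any&$n^{3/4+\epsilon}$&$n^{3/5}$&\ref{thm:main}\\\hline
Directed, stretch $1+\delta$&any&$n^{3/4+\epsilon}$&$n^{39/59}$&\ref{cor:stretch}\\\hline
Undirected, stretch $2k-1$&$\ge2$&$\sqrt{k\beta}\,n^{\frac12+\frac1{2k}+\epsilon}$&$\sqrt{k}\,n^{\frac12+\frac1{2k}}$&\ref{cor:stretch}\\\hline
\end{tabular}
\caption{Approximation ratios up to polylogarithmic factors. The earlier ratio for shortcut sets comes from using the size bound of~\cite{KP22} in the trade-off of~\cite{DKN25}. The row for stretch $1+\delta$ assumes constant $\delta$ and polynomially bounded positive lengths.}
\label{tab:results}
\end{table}

\paragraph{Technical Overview.}
We combine three algorithms. The first is elementary. On an optimal path, everything from the first to the last hopset edge can be replaced by one edge, and only $\opt^2$ such replacements exist. Greedy set cover therefore has ratio $O(\opt\log n)$. This replaces the $\tO(\beta n^\epsilon\opt)$ junction tree algorithm of~\cite{DKN25}.

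The second algorithm has ratio $\tO(n/\sqrt{\opt})$, and the two together give $\tO(n^{2/3})$. This second ratio is already stated in~\cite{DKN25}. The proof there describes a cut by a single shortest path tree, a step we could not verify when a vertex has several incomparable (hops, length) labels. We give an independent proof that accounts for all labels.

The third algorithm is our main contribution. The \emph{exit} of a demand is the head of the last hopset edge on its optimal path. Here is the calculation, informally, for a target ratio $\alpha$, constant $\beta$, and $\alpha\opt$ demands. We may assume that no single edge completes more than $O(1)$ demands, since otherwise we would buy it. Then only $O(n)$ partial paths are one edge away from completion through any given exit. We show that, as a result, after buying $\alpha\opt$ edges, a typical optimal edge improves partial paths for only about $n^2/(\alpha\opt)$ potential exits. On the other hand, about $\alpha$ of these must be true exits. Trying all edges, we find a set $W$ of $n^2/(\alpha\opt)$ vertices that contains the exits of $\alpha^2$ demands.

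We then start again, allow only exits in $W$, and buy $\alpha^2$ edges. The same counting shows that at most about $\opt\cdot n|W|/\alpha^2=n^3/\alpha^3$ of these demands stay unsatisfied. Once $\alpha\gg n^{3/5}$, this is a small part of the $\alpha^2$ demands, and we have paid $O(1)$ edges per satisfied demand.

\subsection{Related Work}

Besides~\eqref{eq:old}, the paper~\cite{DKN25} gives an $O(\log n)$-approximation for $\beta=2$ and Label Cover hardness for $\beta\ge3$. Chalermsook, Jiang, Mukhopadhyay and Nanongkai~\cite{CJMN25} prove polynomial bicriteria hardness for shortcut sets under the Projection Games Conjecture. Their algorithms assume a size budget of at least $n$, whereas the difficult instances here have $\opt\ll n$. Grigorescu, Kumar and Lin~\cite{GKL24} recover the $\tO(\beta n^\epsilon\opt)$ ratio in a more general model. Greedy edge insertion has been analyzed for worst-case size in~\cite{BRR10,BBB25}.

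Several of our tools are adapted from earlier work. Repeatedly buying a partial solution of low cost per demand is standard, and is also the strategy of~\cite{DKN25}. Our sets of useful edges are a hop-indexed relative of the anti-spanners of Berman et al.~\cite{BBMRY11}. We control them with Clarkson's iterative reweighting~\cite{Cla95} and a sample compression argument in the style of Littlestone and Warmuth~\cite{LW86}. Guessing an element of the optimum and restricting to its neighborhood is familiar from Densest $k$-Subgraph~\cite{BCCFV10} and Red-Blue Set Cover~\cite{CMV23}. What is new here is the bipartite graph between edges and exits to which this idea is applied, and the bounds on its degrees.

\section{Preliminaries}

Let $G=(V,E)$ be a digraph on $n\ge2$ vertices with nonnegative integer lengths, written in binary, and let $d(u,v)$ denote distance in $G$. The \emph{weighted transitive closure} $E_M$ consists of all pairs $(u,v)$ with $u\ne v$ and $d(u,v)<\infty$, where $(u,v)$ has length $d(u,v)$. As in~\cite{DKN25}, each input edge is assumed to be a shortest path, so $E\subseteq E_M$. For $R\subseteq E_M$, let $d^h_R(u,v)$ be the least length of a $u$--$v$ walk with at most $h$ edges in $E\cup R$. We write $R+e$ for $R\cup\{e\}$.

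\begin{definition}[\hopset{} \cite{DKN25}]\label{def:problem}
The input consists of $G$, an integer $1\le\beta\le n$, demands $\mathcal D\subseteq V\times V$, and a finite bound $\Dist(q)\ge d(s,t)$ for each $q=(s,t)\in\mathcal D$. An $s$--$t$ walk is \emph{valid} for $q$ if it has at most $\beta$ edges and length at most $\Dist(q)$. A set $R\subseteq E_M$ \emph{settles} $q$ if $E\cup R$ contains a valid walk. The goal is a smallest set that settles every demand.
\end{definition}

Shortcut sets are the exact instances in which all lengths and bounds are zero. An undirected instance can be solved by replacing each edge with two opposite arcs and then forgetting the directions in the solution. This changes the optimum by a factor of at most two, so we treat only digraphs.

We discard the demands settled by $\emptyset$, and assume that some remain. Fix an optimal solution $H^*$, which is disjoint from $E$, and put
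\[
K=|H^*|=\opt,\qquad L=1+\lceil\ln n\rceil,\qquad
\sigma=\begin{cases}1&\text{if the instance is exact,}\\ \beta&\text{otherwise.}\end{cases}
\]
For each demand $q$, fix a valid simple path $P_q$ in $E\cup H^*$. Let $u_q$ be the tail of its first edge from $H^*$, and let $v_q$ be the head of its last edge from $H^*$. We call $v_q$ the \emph{exit} of $q$. These objects appear only in the analysis.

Each algorithm has an integer parameter $\alpha\ge2$, computed from $n$, $\sigma$ and $K$.

\begin{definition}[Good sets]
Given a nonempty $D\subseteq\mathcal D$, let $\Delta=|D|/(\alpha K)$. A set $F\subseteq E_M$ is \emph{good} if it settles at least $\max\{1,\Delta|F|/5\}$ demands of $D$.
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that an expected polynomial-time procedure, given $K$ and any $D$ with $\Delta>1$, outputs a list containing a good set. Then there is an $O(\alpha\log n)$-approximation.
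\end{lemma}
\begin{proof}
Start with $D=\mathcal D$. Run the procedure for each guess of $K$ in $\{1,\dots,n^2\}$ that gives $\Delta>1$, and pool the lists with all single edges. If $\Delta\le1$ for the true $K$, then the edge $(s,t)$ is good for any $(s,t)\in D$. So the pool always contains a good set. Buy the set with the fewest edges per settled demand of $D$, delete those demands, and repeat on the same graph $G$. An iteration that settles $z$ demands costs at most $5\alpha Kz/|D|$. The total is at most $5\alpha K\sum_{i\le n^2}1/i$.
\end{proof}

From now on $D$ is fixed and $\Delta>1$.

\section{Useful Edges}\label{sec:useful}

We first define a measure of partial progress on a demand. Fix $q=(s,t)\in D$, a set $R\subseteq E_M$, and a vertex $v$, thought of as a guess for the exit. A \emph{state} is a pair $(w,h)$ with $w\in V$ and $0\le h\le\beta-1$. Its \emph{allowance} is
\[
\lambda(w,h)=\Dist(q)-d(w,v)-d_\emptyset^{\,\beta-h-1}(v,t),
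\]
which may be $-\infty$. For $1\le h\le\beta-1$ and $(a,w)\in E_M$, monotonicity in the number of hops and the triangle inequality give
\begin{equation}\label{eq:mono}
\lambda(w,h-1)\ge\lambda(w,h),\qquad \lambda(a,h-1)\ge\lambda(w,h)-d(a,w).
\end{equation}

\begin{definition}[Live states and corners]
The state $(w,h)$ is \emph{live} if $d_R^h(s,w)\le\lambda(w,h)$. In that case we also call the vertex $w$ live. Put $f_R(w,h)=d_R^h(s,w)$ for live states, and $f_R(w,h)=\infty$ for the others. A live state is a \emph{corner} if $h=0$ or $d_R^h(s,w)<d_R^{h-1}(s,w)$. Let $\Lambda_R(q,v)$ be the number of corners.
\end{definition}

By~\eqref{eq:mono}, if $(w,h)$ is live and is not a corner, then $(w,h-1)$ is live. So every live vertex has a corner.

\begin{definition}[Useful edges]
An edge $(a,w)\in E_M$ is \emph{useful} if
\begin{enumerate}[(U1)]
\item $a$ is live and $w=v$; or
\item for some $1\le h\le\beta-1$, the value $f_R(a,h-1)+d(a,w)$ is at most $\lambda(w,h)$ and strictly less than $f_R(w,h)$.
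\end{enumerate}
Let $X_R(q,v)$ be the set of useful edges.
\end{definition}

The tail of a useful edge is live, and $X_R(q,v)$ depends on $R$ only through $f_R$. All of these objects can be computed in polynomial time with the Bellman--Ford algorithm.

\begin{lemma}\label{lem:basic}
Suppose that $R$ does not settle $q$.
\begin{enumerate}[(a)]
\item If $w$ is live, then $(w,v)\in E_M$ and $R+(w,v)$ settles $q$.
\item No edge of $E\cup R$ is useful.
\item Each vertex has at most $\sigma$ corners.
\item There are at least $\Lambda_R(q,t)$ edges $e\in E_M$ for which $R+e$ settles $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(w,h)$ be live. Walk from $s$ to $w$ in at most $h$ hops, jump to $v$, and walk to $t$ in at most $\beta-h-1$ hops of $G$. By the definition of $\lambda$, the shortest such walk is valid. If $w=v$, no jump is needed and $R$ settles $q$. Hence $w\ne v$.

(b) An edge of $E\cup R$ satisfying (U1) would make $R$ settle $q$, by (a). If such an edge satisfied (U2), then $d_R^h(s,w)\le f_R(a,h-1)+d(a,w)\le\lambda(w,h)$. The state $(w,h)$ would be live with $f_R(w,h)\le f_R(a,h-1)+d(a,w)$, contrary to (U2).

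(c) A vertex has only $\beta$ states. In an exact instance, a live state satisfies
\[
d(s,w)\le d_R^h(s,w)\le d(s,t)-d(w,v)-d(v,t)\le d(s,w).
\]
Different corners of $w$ have different values $d_R^h(s,w)$, so there is at most one.

(d) Take $v=t$, and let $w$ have $c\ge1$ corners. One of them has $h\le\beta-c$, and it satisfies $d_R^h(s,w)+d(w,t)\le\Dist(q)$. Let $w=y_m,\dots,y_1,y_0=t$ be a simple shortest path in $G$. Since $R$ does not settle $q$, we have $m>\beta-h\ge c$. For each $0\le i<c$, adding $(w,y_i)$ creates an $s$--$t$ walk of length $d_R^h(s,w)+d(w,t)$ with at most $h+1+i\le\beta$ hops. This gives $c$ distinct edges with tail $w$. Now sum over $w$.
\end{proof}

\begin{lemma}\label{lem:hit}
If $R$ does not settle $q=(s,t)$ and $v\in\{v_q,t\}$, then $H^*\cap X_R(q,v)\neq\emptyset$.
\end{lemma}
\begin{proof}
Write $P_q=(x_0,\dots,x_m)$ and $v=x_j$, where $j\ge1$. Let $\ell_i$ be the length of the prefix ending at $x_i$. For $i<j$, the part of $P_q$ after $v$ lies in $G$ and has $m-j\le\beta-i-1$ edges. Also $\ell_i+d(x_i,v)\le\ell_j$. Hence $\ell_i\le\lambda(x_i,i)$ for all $i<j$. In particular $f_R(x_0,0)=0$.

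If $f_R(x_i,i)\le\ell_i$ for all $i<j$, then $(x_{j-1},x_j)$ satisfies (U1). Otherwise let $i\ge1$ be the first index at which this fails. Then
\[
f_R(x_{i-1},i-1)+d(x_{i-1},x_i)\le\ell_i<f_R(x_i,i),
\]
so $(x_{i-1},x_i)$ satisfies (U2). In both cases $P_q$ has a useful edge. By Lemma~\ref{lem:basic}(b) this edge is not in $E$, so it is in $H^*$.
\end{proof}

\subsection{Greedy Completion}

Given $R$, let $D_R$ initially consist of the demands of $D$ that $R$ does not settle. While there is an edge $e$ such that $R+e$ settles at least $\Delta$ demands of $D_R$, select $e$ and delete those demands from $D_R$. The set $R$ stays fixed during this process. The \emph{completion} $\widehat R$ is $R$ together with the selected edges. From now on $D_R$ denotes the final set, so that
\begin{equation}\label{eq:sparse}
\text{for every $e\in E_M$, the set $R+e$ settles fewer than $\Delta$ demands of $D_R$.}
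\end{equation}

\begin{lemma}\label{lem:complete}
Let $P\ge\Delta$. If $|R|\le\lceil P/\Delta\rceil$ and $|D\setminus D_R|\ge P/2$, then $\widehat R$ is good.
\end{lemma}
\begin{proof}
Put $z=|D\setminus D_R|$. The set $\widehat R$ settles at least $z\ge1$ demands, and $|\widehat R|\le2P/\Delta+z/\Delta\le5z/\Delta$.
\end{proof}

\subsection{Balancing the Loads}

For $S\subseteq D\times V$, define the \emph{load} of an edge $e$ by
\[
\ld_R(e)=\big|\{(q,v)\in S: q\in D_R,\ e\in X_R(q,v)\}\big|.
\]
By Lemma~\ref{lem:hit}, unsettled demands put load on $H^*$. The next theorem finds a set $R$ for which this load is small, without knowing $H^*$.

\begin{theorem}\label{thm:balance}
There is an expected polynomial-time procedure $\textsc{Reweight}(S,B)$ that takes $S\subseteq D\times V$ and an integer $1\le B\le n^2$, and outputs $n^5$ sets of at most $B$ edges each, with the following guarantee. If $N\ge1$ satisfies
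\begin{equation}\label{eq:capacity}
\sum_{(q,v)\in S:\ q\in D_R}\Lambda_R(q,v)\le N\qquad\text{for all }R\subseteq E_M,
\end{equation}
then some output $R$ has $\sum_{e\in H^*}\ld_R(e)\le21LKN/B$.
\end{theorem}

\subsubsection{A Sampling Lemma}

\begin{lemma}\label{lem:sample}
Let $R$ be the set obtained from $B$ independent draws from a distribution $p$ on $E_M$. With probability at least $1/2$,
\begin{equation}\label{eq:sample}
p\big(X_R(q,v)\big)\le 7L\,\Lambda_R(q,v)/B
\quad\text{for all $v\in V$ and all $q\in D$ not settled by $R$.}
\end{equation}
\end{lemma}
\begin{proof}
We first show that for any $R,q,v$ there is a set $C\subseteq R$ with $|C|\le\Lambda_R(q,v)$ and $X_C(q,v)=X_R(q,v)$. For each corner $(w,h)$ with $h\ge1$, choose an edge $(a,w)\in E\cup R$ with
\[
d_R^h(s,w)=d_R^{h-1}(s,a)+d(a,w).
\]
By~\eqref{eq:mono}, the state $(a,h-1)$ is live. Let $C$ consist of the chosen edges that lie in $R$.

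We always have $d_C^h(s,w)\ge d_R^h(s,w)$. Equality holds at every state that is live for $R$, by induction on $h$. The case $h=0$ is trivial. At a corner, use the chosen edge and the hypothesis for $(a,h-1)$. At any other live state, use the hypothesis for $(w,h-1)$. States that are not live for $R$ are not live for $C$ either. Thus $f_C=f_R$, and the useful edges agree.

Now consider all tuples $(q,v,j,C)$ with $j\ge1$, $C\subseteq E_M$, $|C|\le j$ and $p(X_C(q,v))>7Lj/B$. For a fixed tuple, $R$ misses $X_C(q,v)$ with probability at most $e^{-7Lj}\le n^{-7j}$. There are at most $n^{3+2j}$ tuples for each $j$, and $\sum_{j\ge1}n^{3-5j}\le1/2$. So with probability at least $1/2$, the set $R$ meets $X_C(q,v)$ for every such tuple.

Assume this event, and let $q$ be unsettled by $R$. If $\Lambda_R(q,v)=0$, then no vertex is live and $X_R(q,v)=\emptyset$. Otherwise take $j=\Lambda_R(q,v)$ and the set $C$ constructed above. By Lemma~\ref{lem:basic}(b), $R$ misses $X_C(q,v)=X_R(q,v)$. Hence $p(X_R(q,v))\le7Lj/B$.
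\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:balance}}

\begin{proof}
Give every edge of $E_M$ weight $1$, and perform $T=n^5$ rounds. In round $i$:
\begin{enumerate}
\item Let $p$ be proportional to the current weights. Draw $B$ edges from $p$, and redraw until the resulting set $R_i$ satisfies~\eqref{eq:sample}. Output $R_i$.
\item Multiply the weight of each edge $e$ by $1+\ld_{R_i}(e)/n^3$.
\end{enumerate}
Condition~\eqref{eq:sample} can be tested in polynomial time, and Lemma~\ref{lem:sample} bounds the expected number of attempts per round by two. The weights have polynomial bit length.

Put $\Gamma=7LN/B\ge 7L/n^2$. In each round, \eqref{eq:sample} and~\eqref{eq:capacity} give
\[
\sum_e p(e)\ld_{R_i}(e)=\sum_{(q,v)\in S:\ q\in D_{R_i}}p\big(X_{R_i}(q,v)\big)\le\Gamma .
\]
So the final total weight is at most $n^2\exp(T\Gamma/n^3)$. Loads are at most $|S|\le n^3$, and $1+x\ge2^x$ on $[0,1]$. Hence the final weight of $e$ is at least $2^{\sum_i\ld_{R_i}(e)/n^3}$. Comparing the two bounds, every edge satisfies
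\[
\frac1T\sum_{i=1}^T\ld_{R_i}(e)\le\frac{\Gamma+2n^{-2}\ln n}{\ln2}\le3\Gamma .
\]
Sum over $e\in H^*$ and take a round that is no worse than the average.
\end{proof}

\section{Approximation Algorithms for General Hopbounds}

The first algorithm below suits small optima and the second suits large ones. Their ratios meet near $\opt=n^{2/3}$. The third improves on both in the intermediate range.

\subsection{Single-Edge Greedy Algorithm}

\begin{theorem}\label{thm:greedy}
Directed \hopset{} has a deterministic polynomial-time $O(\opt\log n)$-approximation.
\end{theorem}
\begin{proof}
Replacing the part of $P_q$ between $u_q$ and $v_q$ by the edge $(u_q,v_q)$ increases neither its length nor its number of hops. So this one edge settles $q$. There are at most $K$ possible values of $u_q$ and at most $K$ of $v_q$. Some edge therefore settles at least $|D|/K^2$ demands of $D$, and it is good for $\alpha=2K$. Apply Lemma~\ref{lem:cover} to the list of all single edges.
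\end{proof}

\subsection{Reweighting Algorithm}

\begin{theorem}[cf.~\cite{DKN25}]\label{thm:large}
Directed \hopset{} has a randomized $O(n\log^{3/2}n/\sqrt{\opt})$-approximation.
\end{theorem}

This follows from Lemma~\ref{lem:cover} and the next lemma, with $\alpha=\lceil n\sqrt{42L/K}\,\rceil$.

\begin{lemma}\label{lem:large}
Let $S=\{((s,t),t):(s,t)\in D\}$ and $B=\lceil|D|/\Delta\rceil$. If $\alpha^2K\ge42Ln^2$, then some output of $\textsc{Reweight}(S,B)$ has a good completion.
\end{lemma}
\begin{proof}
Note that $\alpha K\le B\le n^2$. By Lemma~\ref{lem:basic}(d), the sum in~\eqref{eq:capacity} is at most the number of pairs $(q,e)$ such that $q\in D_R$ and $R+e$ settles $q$. By~\eqref{eq:sparse} we may take $N=\Delta n^2$. Lemma~\ref{lem:hit} and Theorem~\ref{thm:balance} then give an output $R$ with
\[
|D_R|\le\sum_{e\in H^*}\ld_R(e)\le\frac{21LK\Delta n^2}{\alpha K}
=\frac{21Ln^2}{\alpha^2K}\,|D|\le\frac{|D|}2 .
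\]
Apply Lemma~\ref{lem:complete} with $P=|D|$.
\end{proof}

\subsection{Exit Refinement Algorithm}

\begin{theorem}\label{thm:refine}
For every fixed integer $r\ge1$, directed \hopset{} has a randomized approximation algorithm with ratio
\[
O\Big(\sigma^{\frac{2(r+1)}{r(3r+7)}}\cdot n^{\frac{2(r+2)}{3r+7}}\cdot\log^2n\Big).
\]
For $r=1$ this is $O(\sigma^{2/5}n^{3/5}\log^2n)$.
\end{theorem}

For an edge $e$ and a vertex $v$, let
\[
g_R(e,v)=\big|\{q\in D_R:e\in X_R(q,v)\}\big| .
\]
To \emph{process} a nonempty set $W\subseteq V$, run $\textsc{Reweight}(D\times W,B)$ for each $B=1,\dots,n^2$, and do the following for each output $R$.
\begin{enumerate}
\item Add $\widehat R$ to the list of candidate solutions.
\item For each $e\in E_M$, sort $W$ in nonincreasing order of $g_R(e,\cdot)$. Declare every nonempty prefix of this order to be a \emph{child} of $W$.
\end{enumerate}
The algorithm processes $V$ at depth $0$, its children at depth $1$, and so on through depth $r$. It also lists the completions produced in Lemma~\ref{lem:large}. A set has polynomially many children, so for fixed $r$ the expected running time is polynomial.

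\subsubsection{One Refinement Step}

Call a vertex \emph{heavy} if it is the exit of at least $|D|/(2K)=\alpha\Delta/2$ demands of $D$. For heavy $v$ let $\pi(v)$ be the number of these demands, and otherwise let $\pi(v)=0$. Put
\[
\pi(W)=\sum_{v\in W}\pi(v),\qquad \mu(W)=\frac{\pi(W)^2}{|W|},\qquad \theta=\frac K\alpha .
\]
There are at most $K$ distinct exits, so $\pi(V)\ge|D|/2$. The next lemma says that, as long as no good set is found, $\mu$ is bounded above, and yet some child has a guaranteed value of $\mu$.

\begin{lemma}\label{lem:step}
Suppose that $\pi(W)>0$ and that processing $W$ lists no good set. Then
\begin{enumerate}[(a)]
\item $\mu(W)\le42L\sigma nK\Delta^2$, and
\item some child $W'$ of $W$ satisfies
\[
\pi(W')\ge\frac{\pi(W)}{8\theta}\qquad\text{and}\qquad
\mu(W')\ge\mu(W)\cdot\frac{\pi(W)}{|D|}\cdot\frac{\alpha^2}{1344L^2\theta\sigma n}.
\]
\end{enumerate}
\end{lemma}
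\begin{proof}
Put $P=\pi(W)$. Since $W$ contains a heavy vertex and $\alpha\ge2$, we have $\Delta\le P\le n^2$. So $B=\lceil P/\Delta\rceil$ is among the budgets tried.

Fix any $R$ and any vertices $w,v$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:sparse}, the vertex $w$ is live with respect to $(q,v)$ for fewer than $\Delta$ demands $q\in D_R$. This has two consequences. First, useful edges have live tails, so
\begin{equation}\label{eq:entry}
g_R(e,v)<\Delta\qquad\text{for all $e$ and $v$.}
\end{equation}
Second, by Lemma~\ref{lem:basic}(c), condition~\eqref{eq:capacity} holds for $S=D\times W$ with $N=\sigma\Delta n|W|$. Theorem~\ref{thm:balance} therefore provides an output $R$ such that $g=g_R$ satisfies
\begin{equation}\label{eq:upper}
\sum_{e\in H^*}\sum_{v\in W}g(e,v)\le Z:=\frac{21L\sigma nK\Delta^2|W|}{P}.
\end{equation}

Since $\widehat R$ is not good, Lemma~\ref{lem:complete} gives $|D\setminus D_R|<P/2$. Exactly $P$ demands of $D$ have a heavy exit in $W$, so at least $P/2$ of them lie in $D_R$. By Lemma~\ref{lem:hit}, each such demand $q$ is counted in $g(e,v_q)$ for some $e\in H^*$. Thus $P/2\le Z$, which is (a). Weighting each of these demands by $\pi(v_q)\ge\alpha\Delta/2$, we also get
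\begin{equation}\label{eq:lower}
\sum_{e\in H^*}\sum_{v\in W}g(e,v)\pi(v)\ge\frac{P\alpha\Delta}4 .
\end{equation}

For (b), set
\[
x=\frac{P\alpha}{8K},\qquad y=\frac{P\alpha\Delta}{8\sqrt{LK\Delta Z}} .
\]
We claim that some child has $\pi(W')\ge x+y\sqrt{|W'|}$. Suppose not, and fix $e\in H^*$. Let $g_1\ge\dots\ge g_{|W|}$ be the values of $g(e,\cdot)$ on $W$, let $g_{|W|+1}=0$, and let $A_j$ be the corresponding prefix of size $j$. Summation by parts gives
\begin{align*}
\sum_{v\in W}g(e,v)\pi(v)=\sum_j(g_j-g_{j+1})\pi(A_j)
&\le xg_1+y\sum_jg_j\big(\sqrt j-\sqrt{j-1}\big)\\
&\le xg_1+y\Big(\sum_j\frac1j\Big)^{1/2}\Big(\sum_jg_j^2\Big)^{1/2}
<x\Delta+y\Big(L\Delta\sum_jg_j\Big)^{1/2}.
\end{align*}
The second line uses $\sqrt j-\sqrt{j-1}\le1/\sqrt j$, the Cauchy--Schwarz inequality, and~\eqref{eq:entry}. Now sum over the $K$ edges of $H^*$. By Cauchy--Schwarz again and~\eqref{eq:upper}, the left side of~\eqref{eq:lower} is strictly less than
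\[
Kx\Delta+y\sqrt{L\Delta KZ}=\frac{P\alpha\Delta}4 .
\]
This contradiction proves the claim. The child that it provides has $\pi(W')\ge x=P/(8\theta)$ and
\[
\mu(W')\ge y^2=\frac{P^3\alpha^2}{1344L^2\sigma nK^2\Delta|W|}.
\]
Since $K^2\Delta=\theta|D|$, this is (b).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:refine}}

\begin{proof}
Suppose that the algorithm lists no good set. We derive an upper bound on $\alpha$, in which the implied constants depend only on $r$. By Lemma~\ref{lem:large},
\begin{equation}\label{eq:theta}
\theta<42Ln^2/\alpha^3 .
\end{equation}
Starting from $W_0=V$, Lemma~\ref{lem:step}(b) gives processed sets $W_1,\dots,W_r$ with
\[
\frac{\pi(W_i)}{|D|}\ge\frac1{2(8\theta)^i}\quad(0\le i\le r),\qquad
\frac{\mu(W_{i+1})}{\mu(W_i)}=\Omega\Big(\frac{\alpha^2}{L^2\theta^{i+1}\sigma n}\Big)\quad(0\le i<r).
\]
At the start, $\mu(W_0)\ge|D|^2/(4n)=K\Delta^2\alpha^3\theta/(4n)$. At the end, $\mu(W_r)\le42L\sigma nK\Delta^2$ by Lemma~\ref{lem:step}(a). Multiplying the $r$ ratios and writing $k=r(r+1)/2-1$, we obtain
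\[
\alpha^{2r+3}=O\big(L^{2r+1}\sigma^{r+1}n^{r+2}\theta^{k}\big).
\]
As $k\ge0$, we may substitute~\eqref{eq:theta} to get
\[
\alpha^{2r+3+3k}=O\big(L^{2r+1+k}\sigma^{r+1}n^{r+2+2k}\big).
\]
Here $2r+3+3k=r(3r+7)/2$ and $r+2+2k=r(r+2)$. The exponent of $L$ is smaller than that of $\alpha$. Hence, for a constant $C_r\ge1$,
\[
\alpha\le C_rL\,\sigma^{\frac{2(r+1)}{r(3r+7)}}\,n^{\frac{2(r+2)}{3r+7}} .
\]
If we take $\alpha$ to be the least integer above this bound, the list always contains a good set. Lemma~\ref{lem:cover} finishes the proof.
\end{proof}

\subsection{Trade-Offs with Existential Bounds}

Following~\cite{DKN25}, we can also run a worst-case construction and keep the smaller solution.

\begin{lemma}\label{lem:trade}
If a feasible solution with at most $M$ edges can be found in expected polynomial time, then there is a randomized $O(\sqrt{M\log n})$-approximation.
\end{lemma}
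\begin{proof}
That solution has ratio at most $M/K$, and Theorem~\ref{thm:greedy} has ratio $O(K\log n)$. The smaller of the two is at most their geometric mean.
\end{proof}

\subsubsection{Arbitrary Distance Bounds: Proof of Theorem~\ref{thm:main}}

\begin{proof}
Theorems~\ref{thm:greedy} and~\ref{thm:large} together give the ratio $\tO(\min\{K,n/\sqrt K\})=\tO(n^{2/3})$. Theorem~\ref{thm:refine} with $r=1$ gives $\tO(\beta^{2/5}n^{3/5})$ in general. It gives $\tO(n^{3/5})$ for exact instances, which include shortcut sets.

For the last bound we use the folklore construction based on~\cite{UY91}. Sample vertices independently with probability $\min\{1,\Theta(\log n/\beta)\}$, and add all edges of $E_M$ between sampled vertices. With high probability this is an exact hopset with hopbound $\beta$ and size $\tO(n^2/\beta^2)$. Both properties can be checked, so Lemma~\ref{lem:trade} gives the ratio $\tO(n/\beta)$.
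\end{proof}

\begin{corollary}\label{cor:below}
For every constant $b\in[0,1]$ other than $1/3$, there is a $\gamma>0$ such that directed \hopset{} with $\beta=\Theta(n^b)$ has a randomized $O(n^{2/3-\gamma})$-approximation.
\end{corollary}
\begin{proof}
For $b>1/3$ use the ratio $\tO(n/\beta)$. For $\sigma=O(n^b)$, the exponent of $n$ in Theorem~\ref{thm:refine} is below $2/3$ whenever $b<r/(3r+3)$. If $b<1/3$, this holds for a large enough constant $r$.
\end{proof}

\subsubsection{Hopsets with Uniform Stretch}

We use two constructions, both running in expected polynomial time.
\begin{itemize}
\item For constant $\delta\in(0,1)$ and $20\log n\le\beta\le n^{1/3}$, every digraph with polynomially bounded positive integer lengths has a hopset with stretch $1+\delta$, hopbound $\beta$ and size $\tO(n^2/\beta^3)$~\cite[Theorem 1.1]{BW23}.
\item For every integer $k\ge1$, every weighted undirected graph has a hopset with stretch $2k-1$, hopbound $2$ and size $O(kn^{1+1/k})$. This follows from~\cite{TZ05} and is stated in this form in~\cite{DKN25}.
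\end{itemize}

\begin{corollary}\label{cor:stretch}
Directed instances with constant stretch $1+\delta$, $\delta\in(0,1)$, and polynomially bounded positive integer lengths have a randomized $\tO(n^{39/59})$-approximation for every $\beta$. Undirected instances with stretch $2k-1$ have a randomized $\tO(\sqrt k\,n^{1/2+1/(2k)})$-approximation for every $\beta\ge2$.
\end{corollary}
\begin{proof}
Let $\beta_0=\lfloor n^{40/177}\rfloor$. If $\beta\le\beta_0$, Theorem~\ref{thm:refine} with $r=5$ gives $\tO(\beta^{6/55}n^{7/11})=\tO(n^{39/59})$. If $\beta>\beta_0$, the first construction with hopbound $\beta_0$ is feasible, and Lemma~\ref{lem:trade} gives $\tO(n/\beta_0^{3/2})=\tO(n^{39/59})$. The undirected bound is Lemma~\ref{lem:trade} applied to the second construction.
\end{proof}

\end{document}
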